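\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{criterion}{Criterion}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inj}{\mathrm{in}}
\newcommand{\inl}{\mathrm{inl}}
\newcommand{\inr}{\mathrm{inr}}
\newcommand{\Ss}{\Sigma^{*}}
\newcommand{\go}[1]{\xrightarrow{#1}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\oW}{\mathsf{W}}
\newcommand{\oP}{\mathsf{P}}
\newcommand{\oQ}{\mathsf{Q}}
\newcommand{\oR}{\mathsf{R}}

\title{Exact Congruence Criteria for Weak Bisimilarity}
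\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give two criteria on GSOS laws over order-enriched monads and prove that,
for finitary syntax, they hold if and only if weak bisimilarity is a
congruence in every model. Each criterion involves one layer of syntax and at
most two steps of the subterms. The law need not be continuous or monotone.
This sharpens a theorem of Tsampas, Williams, Nuyts, Devriese and Piessens,
whose three criteria are only sufficient. We also weaken their continuity
criterion to monotonicity, settle the converse that they left open, and show
that the single-layer form of their observability criterion does not suffice
for congruence. Finally, we obtain exact criteria for rooted weak
bisimilarity.
\end{abstract}

\section{Introduction}

A program equivalence supports modular reasoning when it is a
\emph{congruence}, so that a subprogram can be exchanged for an equivalent one
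in any context. In the mathematical operational semantics of Turi and
Plotkin~\cite{TP}, a language is specified by a \emph{GSOS law}, and strong
bisimilarity is a congruence for every such law. \emph{Weak}
bisimilarity~\cite{Milner}, which disregards internal steps, comes with no such
guarantee. This raises the question of which GSOS laws respect it.

Tsampas, Williams, Nuyts, Devriese and Piessens~\cite{TWNDP} gave a partial
answer for behaviors described by an order-enriched monad. Their main theorem
derives congruence from three criteria, called \emph{continuity},
\emph{unitality} and \emph{observability}. These criteria are not necessary:
replication, for instance, respects weak bisimilarity and violates unitality.
They also quantify over contexts of arbitrary depth. A version of observability
for a single layer of syntax is stated in~\cite{TWNDP} to be equivalent, but we
shall see that it is too weak.

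In this paper we give a complete answer for finitary syntax. Weak bisimilarity
is a congruence in all models exactly when the weak behavior of each
\emph{single operator} is unchanged if its arguments may idle, and is again
unchanged if they may then take \emph{two} steps at once
(Theorem~\ref{th:main}). The GSOS law is arbitrary. The proof has to pass from
two steps to unboundedly many without continuity, and from one operator to all
contexts without knowing congruence. For the first passage we build two
approximations that relate a system to its saturation. For the second we
observe terms modulo the congruence that weak bisimilarity generates. A single
operator of countable arity can invalidate the theorem
(Example~\ref{ex:infinite}).

\paragraph*{Related work}
For labelled transition systems, the cool formats of Bloom~\cite{Bloom} and van
Glabbeek~\cite{vG} and the formats of Fokkink and van Glabbeek~\cite{FvG} are
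sufficient conditions for congruence of weak and rooted weak bisimilarity. Our
setting is that of~\cite{TWNDP}, which rests on the coalgebraic treatment of
saturation by Brengos~\cite{Brengos} and by Brengos, Miculan and
Peressotti~\cite{BMP}.

Bonchi et al.~\cite{BPPR} introduced \emph{lax models}, in which the rules
remain sound for weak transitions. Laxness is the central hypothesis in the
later congruence theorems of Urbat et al.~\cite{UTGMS}, Goncharov et
al.~\cite{GMSTU} and Urbat~\cite{Urbat}. Those theorems also treat preorders
and higher-order languages, which we do not. Laxness involves arbitrarily long
runs of the subterms, and it is not necessary for congruence
(Example~\ref{ex:slow}). We show that, for monotone laws with finitary syntax,
laxness of all saturated models is equivalent to unitality and observability
(Theorem~\ref{th:converse}).

\paragraph*{Paper outline}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:criteria}
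introduces the two criteria and tests them on examples.
Section~\ref{sec:approx} constructs the approximations, and
Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:lax} returns
to the criteria of~\cite{TWNDP} and to lax models, and
Section~\ref{sec:rooted} treats rooted weak bisimilarity. Three proofs are
given in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mathematical operational semantics}

Throughout, $\C$ is a category with finite products and $\Sigma$ is an
endofunctor on $\C$ that has free algebras. We write $\Ss$ for the free monad,
$\nu:\Id\Rightarrow\Ss$ for its unit, $\theta:\Sigma\Rightarrow\Ss$ for the
universal transformation, and $a^{\#}:\Ss X\to X$ for the extension of an
algebra $a:\Sigma X\to X$. Behavior is given by a monad
$\langle T,\eta,\mu\rangle$ with a final coalgebra $z:Z\to TZ$. For coalgebras
$k$ and $f$, the notation $u:k\to f$ means $Tu\circ k=f\circ u$. The unique
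morphism $f\to z$ is written $f^{!}$.

We fix a \emph{GSOS law} $\rho:\Sigma(\Id\times T)\Rightarrow T\Ss$, with its
inductive extension $\lambda:\Ss(\Id\times T)\Rightarrow T\Ss$. For
$f:X\to TX$ put
\[
  \Lambda f=\lambda_X\circ\Ss\langle\id,f\rangle:\Ss X\to T\Ss X .
\]
This is the operational model of the language extended by constants $X$ that
behave according to $f$. By naturality, $u:k\to f$ implies
$\Ss u:\Lambda k\to\Lambda f$. A \emph{bialgebra}, or \emph{model}, is a triple
$(X,a,h)$ of an object, a $\Sigma$-algebra and a $T$-coalgebra with
$a^{\#}:\Lambda h\to h$.

\begin{proposition}[\cite{TP,Klin}]\label{pr:tp}
The free algebra $\Ss X$ with the coalgebra $\Lambda f$ is a bialgebra, and
$\nu:f\to\Lambda f$. There is a unique $g:\Sigma Z\to Z$ making $(Z,g,z)$ a
bialgebra. For every bialgebra $(X,a,h)$, the map $h^{!}$ is an algebra
morphism from $a$ to $g$. In particular,
$(\Lambda f)^{!}=g^{\#}\circ\Ss f^{!}$.
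\end{proposition}

\begin{definition}\label{def:fin}
The syntax $\Sigma$ is \emph{finitary} if $\C$ has countable colimits,
$\Sigma$ preserves colimits of $\omega$-chains and reflexive coequalizers, and
$\Ss$ maps coproduct injections to coproduct injections.
\end{definition}

On $\Set$, and on many-sorted sets, this holds for every signature whose
operators have finite arity, however many operators there are. Indeed, finite
products commute with both kinds of colimit, and $\Ss$ preserves injections.

Put $F=\Id+\Sigma$. Applying $[\nu,\theta]$ in each layer and multiplying
yields $\sigma_d:F^{d}\Rightarrow\Ss$, which describes the terms of depth at
most $d$. With $\gamma=[\id,g]:FZ\to Z$ we have
\begin{equation}\label{eq:layers}
  g^{\#}\circ\sigma_0=\id,\qquad
  g^{\#}\circ\sigma_{d+1}=g^{\#}\circ\sigma_d\circ F^{d}\gamma .
\end{equation}
For finitary $\Sigma$, the functor $\Ss$ is the colimit of the chain
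$W_0=\Id$, $W_{d+1}=\Id+\Sigma W_d$, so it preserves colimits of
$\omega$-chains. By induction, $W_d\Rightarrow\Ss$ factors through $\sigma_d$.
Hence the $\sigma_d$ are jointly epic at every object.

\subsection{Order-enrichment}

We write $\diamond$ for Kleisli composition, $1=\eta$ for the Kleisli identity
and $f^{n}$ for Kleisli powers. As in~\cite{TWNDP}, the Kleisli category is
\emph{$\omega\text{-}\mathbf{Cpo}^{\vee}$-enriched}. That is, its hom-sets are
posets with binary joins and suprema of ascending $\omega$-chains, $\diamond$
preserves these suprema in each argument, and
$h\diamond(f\vee f')=h\diamond f\vee h\diamond f'$. We also assume that
\[
  (f\vee f')\circ u=f\circ u\vee f'\circ u\qquad\text{for all $u$ in $\C$.}
\]
On $\Set$ this says that the order is pointwise, as it is in all examples
of~\cite{TWNDP}. It yields Lemma~\ref{lem:star}(ii) below, on which that paper
also relies.

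It follows that nonempty countable joins exist and are preserved by
$h\diamond-$ and by $-\circ u$. Since $f\le f'$ means $f\vee f'=f'$,
inequalities can be checked on any jointly epic family, for instance on the
summands of a coproduct.

A coalgebra $f$ is \emph{reflexive} if $1\le f$. Its \emph{saturation}
$f^{*}=\bigvee_n(1\vee f)^{n}$ is the least reflexive $h\ge f$ with
$h\diamond h\le h$~\cite{BMP}. We also put $f^{+}=f^{*}\diamond f$.

\begin{lemma}\label{lem:star}
\leavevmode
\begin{enumerate}
\item[(i)] $f^{*}=1\vee f^{+}$, and $f^{+}=f^{*}$ if $f$ is reflexive.
\item[(ii)] A morphism $k\to f$ is also a morphism $1\vee k\to1\vee f$,
  $k^{n}\to f^{n}$, $k^{*}\to f^{*}$ and $k^{+}\to f^{+}$. The same holds for
  the inequality $Tu\circ k\le f\circ u$.
\item[(iii)] $(\bigvee_n f_n)^{*}=\bigvee_n f_n^{*}$ for ascending chains.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows by induction from
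$(1\vee f)^{n+1}=(1\vee f)^{n}\vee(1\vee f)^{n}\diamond f$. For (ii), both
$Tu\circ-$ and $-\circ u$ preserve countable joins, and both are Kleisli
composition with $\eta\circ u$. Part (iii) follows from continuity of
$\diamond$.
\end{proof}

Our examples use labelled transition systems. Here
$T=\mathcal P_c(\Delta_\tau\times\Id)$, where $\mathcal P_c$ is the countable
powerset and the set of labels $\Delta_\tau$ contains the internal action
$\tau$. The unit gives each state a $\tau$-loop. A Kleisli composite consists
of two steps, at most one of them visible, and $f^{*}$ is the usual weak
transition relation~\cite{Brengos}.

\subsection{Weak bisimulation}

The \emph{weak behavior map} of $f$ is $f^{\dagger}=(f^{*})^{!}$, and
\emph{weak bisimilarity} $\approx$ is its kernel. If $T$ is a set functor
preserving weak pullbacks, this is the greatest Aczel--Mendler bisimulation for
$f^{*}$~\cite[Theorem~6.8]{Brengos}. We shall use two endomorphisms of $Z$:
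\[
  s=z^{\dagger},\qquad \delta=\bigl((1\vee z)^{2}\bigr)^{!}.
\]
The first saturates a behavior. The second lets it take up to two steps at a
time. Lemma~\ref{lem:star}(ii) and finality give, for every coalgebra $f$,
\begin{equation}\label{eq:basic}
\begin{gathered}
  s\circ f^{!}=f^{\dagger},\qquad
  \delta\circ f^{!}=\bigl((1\vee f)^{2}\bigr)^{!},\\
  s\circ s=s=s\circ\delta,\qquad
  z\circ s=Ts\circ z^{*}=z^{*}\circ s .
\end{gathered}
\end{equation}

\begin{definition}
The law is \emph{weakly compositional} if, for every bialgebra $(X,a,h)$, the
map $h^{\dagger}$ is an algebra morphism from $a$ to $s\circ g$.
\end{definition}

The conclusion of the main theorem of~\cite{TWNDP} is the instance of this
property for the initial bialgebra.

\begin{lemma}\label{lem:comp}
The law is weakly compositional if and only if
$s\circ g\circ\Sigma s=s\circ g$. For a signature on $\Set$, this holds if and
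only if $\approx$ is a congruence on every bialgebra, and if and only if it is
a congruence on every $(\Ss X,\Lambda f)$.
\end{lemma}
\begin{proof}
The equation is the required property for $(Z,g,z)$. Conversely, it gives
\[
  h^{\dagger}\circ a=s\circ g\circ\Sigma h^{!}
  =s\circ g\circ\Sigma(s\circ h^{!})=s\circ g\circ\Sigma h^{\dagger}.
\]
On $\Set$, kernels of algebra morphisms are congruences. If $\approx$ is a
congruence on $(\Ss Z,\Lambda z)$, the equation follows from $p\approx s(p)$
for $p\in Z$ and $(\Lambda z)^{\dagger}\circ\theta=s\circ g$.
\end{proof}

\section{Weakly compositional semantics}

\subsection{The two compositionality criteria}\label{sec:criteria}

For $f:X\to TX$, the weak behavior of a single operator applied to states of
$f$ is given by
\[
  \sem f=(\Lambda f)^{\dagger}\circ\theta_X
        =s\circ g\circ\Sigma f^{!}:\Sigma X\to Z .
\]
Both criteria say that this map ignores a small change to $f$.

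\begin{criterion}[Weak unitality]\label{cr:1}
$\sem{1\vee f}=\sem f$ for every coalgebra $f$.
\end{criterion}

\begin{criterion}[Weak observability]\label{cr:2}
$\sem{f\diamond f}=\sem f$ for every reflexive coalgebra $f$.
\end{criterion}

\begin{proposition}\label{pr:delta}
The two criteria together are equivalent to the equation
\begin{equation}\label{eq:D}
  s\circ g\circ\Sigma\delta=s\circ g .
\end{equation}
\end{proposition}
\begin{proof}
Equation~\eqref{eq:D} reads $\sem{(1\vee z)^{2}}=\sem z$, so it follows from
the criteria. Conversely, composing it with $\Sigma f^{!}$ gives
$\sem{(1\vee f)^{2}}=\sem f$ for all $f$. For reflexive $f$ this is
Criterion~\ref{cr:2}. Its instances for $f$ and for $1\vee f$ have the same
left-hand side, which gives Criterion~\ref{cr:1}.
\end{proof}

For comparison, the criteria of~\cite{TWNDP} require the following of all
ascending chains $(f_n)$ and all coalgebras $f$:
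\begin{align}
  \textstyle\Lambda(\bigvee_n f_n)&=\textstyle\bigvee_n\Lambda f_n
     &&\text{(continuity)},\tag{C}\\
  \Lambda(1\vee f)&\le(\Lambda f)^{*} &&\text{(unitality)},\tag{U}\\
  \Lambda(f\diamond f)&\le(\Lambda f)^{*} &&\text{(observability)}.\tag{O}
\end{align}
Continuity makes the law \emph{monotone}, meaning that $k\le f$ implies
$\Lambda k\le\Lambda f$. Monotonicity in turn implies
\begin{equation}
  k\le f\implies\Lambda k\le(\Lambda f)^{*}.\tag{M}
\end{equation}

\begin{proposition}\label{pr:old}
Suppose that \textup{(M)}, \textup{(U)} and \textup{(O)} hold. Then
$(\Lambda(1\vee f))^{*}=(\Lambda f)^{*}$ for all $f$, and
$(\Lambda(f^{2}))^{*}=(\Lambda f)^{*}$ for reflexive $f$. In particular, both
criteria hold.
\end{proposition}
\begin{proof}
Conditions (U) and (O) give $\le$. Condition (M) gives $\ge$, because
$f\le1\vee f$, and $f\le f^{2}$ for reflexive $f$.
\end{proof}

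The next two examples, variants of examples in~\cite{vG,TWNDP}, show that the
criteria are independent. The constant $0$ has no transitions, and prefixing
has its usual rule.

\begin{example}[Failure of Criterion~\ref{cr:1}]\label{ex:stable}
Let the language consist of $0$ and an operator $o$ with rules
\[
  \frac{x\go\tau y}{o(x)\go\tau o(y)}\qquad
  \frac{x\text{ has no $\tau$-transition}}{o(x)\go c0}.
\]
For reflexive $f$ the term $o(x)$ performs only $\tau$, so
Criterion~\ref{cr:2} holds. Criterion~\ref{cr:1} fails at a state without
transitions.

This law also satisfies (U) and (O). For $n\ge1$, the term $o^{n}(x)$ copies
the $\tau$-steps of $x$ and performs $c$ when there are none. Moreover, if $x$
has no $\tau$-step under $f^{2}$, then $x$ or one of its $\tau$-successors has
none under $f$. So (M) cannot be omitted from Proposition~\ref{pr:old}.
\end{example}

\begin{example}[Failure of Criterion~\ref{cr:2}]
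Let the only rule for $o$ derive $o(x)\go c0$ from $x\go ay$, where
$a\ne\tau$. Adding $\tau$-loops has no effect on $o(x)$, so
Criterion~\ref{cr:1} holds. Criterion~\ref{cr:2} fails for the system
$x\go\tau x'\go ay$ with a $\tau$-loop at each state.
\end{example}

The following laws satisfy our criteria and violate those of~\cite{TWNDP}.

\begin{example}[Replication]
Consider the parallel composition of CCS together with
\[
  \frac{x\go\alpha y}{{!x}\go\alpha y\parallel{!x}}\qquad
  \frac{x\go ay\qquad x\go{\bar a}y'}
       {{!x}\go\tau(y\parallel y')\parallel{!x}}.
\]
If $x$ has no transitions, the step ${!x}\go\tau x\parallel{!x}$ of
$\Lambda(1\vee f)$ violates (U).

To check our criteria, let $k$ be $1\vee f$, or $f^{2}$ with $f$ reflexive.
Identify terms up to associativity, commutativity and $x\parallel{!x}={!x}$;
these laws are sound for strong bisimilarity. From $x\parallel y$ and ${!x}$
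one reaches only parallel compositions of variables and replicated variables.
On such terms every step of $\Lambda f$ is a step of $\Lambda k$. Every step of
$\Lambda k$ is a weak step of $\Lambda f$: unfold the one or two copies that
move, and run them step by step. So both criteria hold, in agreement with the
classical congruence result for replication~\cite{SW}.
\end{example}

\begin{example}[Slowing down]\label{ex:slow}
Extend $0$ and prefixing by an operator $o$ with $o(x)\go\alpha\tau.o(y)$
whenever $x\go\alpha y$, for all $\alpha\in\Delta_\tau$. In every $\Lambda f$
we have $o(x)\approx x$, and the weak behavior of $\alpha.x$ depends only on
that of $x$. Hence both criteria hold.

Applied to the empty run of $0$, the rule demands a weak transition from $o(0)$
to $\tau.o(0)$. But $o(0)$ has no transitions and is not strongly bisimilar to
$\tau.o(0)$. Thus (U) fails, and neither the initial nor the final model is lax
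after saturation.
\end{example}

One might hope to obtain a single-layer criterion by restricting the inequality
(O) along $\theta$:
\begin{equation}
  \rho\circ\Sigma\langle\id,f\diamond f\rangle\le(\Lambda f)^{*}\circ\theta .
  \tag{O$_1$}
\end{equation}
In~\cite{TWNDP} this is stated to be equivalent to (O). The following result,
proved in Appendix~\ref{app:counter}, shows that it is not. The main theorem of
that paper, read with (O), is unaffected.

\begin{proposition}\label{pr:counter}
There is a finite positive GSOS specification that satisfies \textup{(C)},
\textup{(U)} and \textup{(O$_1$)}, and for which weak bisimilarity is not a
congruence on closed terms.
\end{proposition}

\subsection{From two steps to arbitrarily many}\label{sec:approx}

Criterion~\ref{cr:2} can be iterated, but finitely many iterations need not
reach $f^{*}$, and $\Lambda$ need not preserve the supremum. We use a different
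notion of limit, which every law with finitary syntax respects in one
direction.

Let $Y=\coprod_{n\in\N}X$, with injections $\inj_n$ and codiagonal
$\pi:Y\to X$. We call the $n$th summand \emph{level} $n$. Coalgebras $k_N$ on
$Y$ \emph{converge} to $k$ if $k_N\circ\inj_n=k\circ\inj_n$ whenever $n\le N$.
They need not form a chain.

\begin{lemma}\label{lem:semi}
If $\Sigma$ is finitary and $(k_N)$ converges to $k$, then
\[
  (\Lambda k)^{*}\le\bigvee_N(\Lambda k_N)^{*}
  \qquad\text{and}\qquad
  (\Lambda k)^{+}\le\bigvee_N(\Lambda k_N)^{+}.
\]
\end{lemma}
\begin{proof}
Let $j_M:Y_M\to Y$ be the inclusion of the levels up to $M$. Then $\Ss Y$ is
the colimit of the chain $(\Ss Y_M)$, whose connecting maps are coproduct
injections. Hence $\Ss Y=\coprod_M S_M$, where the injection $i_M$ of $S_M$
factors through $\Ss j_M$. On $\Set$, the summand $S_M$ consists of the terms
whose highest variable has level $M$, with the closed terms in $S_0$. From
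$\Lambda k\circ\Ss j_M=\lambda\circ\Ss\langle j_M,k\circ j_M\rangle$ we get
\[
  \Lambda k\circ i_M=\Lambda k_N\circ i_M\qquad(M\le N).
\]
Define $\alpha_N:\Ss Y\to T\Ss Y$ to be $1\vee\Lambda k$ on $S_0,\dots,S_N$
and $1$ on the other summands. The $\alpha_N$ form an ascending chain with
supremum $1\vee\Lambda k$, and $\alpha_N\le1\vee\Lambda k_N$. By
Lemma~\ref{lem:star}(iii),
\[
  (\Lambda k)^{*}=\bigvee_N\alpha_N^{*}\le\bigvee_N(\Lambda k_N)^{*}.
\]
The second inequality holds on each summand, since
\[
  (\Lambda k)^{+}\circ i_M
  =\bigvee_{N\ge M}\alpha_N^{*}\diamond(\Lambda k_N\circ i_M)
  \le\bigvee_N(\Lambda k_N)^{+}\circ i_M .\qedhere
\]
\end{proof}

The next lemma is the central construction. Up to finitely many squarings, it
presents the saturation of a system as a limit of copies of the system, and the
system as a limit of copies of its saturation.

\begin{lemma}\label{lem:approx}
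Let $\C$ have countable coproducts and let $r:X\to TX$ be reflexive. There are
reflexive coalgebras $k,k_N,l,l_N$ on $Y$ such that $(k_N)$ converges to $k$,
$(l_N)$ converges to $l$, and $\pi$ is a coalgebra morphism
\[
  k^{2}\to r^{*},\qquad k_N^{2}\to r^{2^{N+1}},\qquad
  l\to r,\qquad l_N^{\,2^{N+1}}\to r^{*}.
\]
\end{lemma}
\begin{proof}
Put $\iota_n=\eta\circ\inj_n$, $p=\eta\circ\pi$ and $J=\bigvee_n\iota_n$. Then
$p\diamond\iota_n=p\diamond J=1$.

For a sequence $a=(a_n)$ of natural numbers with $a_0=0$, define the reflexive
coalgebra $\kappa_a$ by
\[
  \kappa_a\diamond\iota_n=J\vee(\iota_0\diamond r^{a_n}).
\]
A state may thus move silently to any level, or take up to $a_n$ steps of $r$
at once and land on level $0$. We have
$p\diamond\kappa_a\diamond\iota_n=1\vee r^{a_n}=r^{a_n}$, and therefore
\[
  p\diamond\kappa_a^{2}\diamond\iota_n
  =(p\diamond\kappa_a\diamond J)\vee
   (p\diamond\kappa_a\diamond\iota_0\diamond r^{a_n})
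  =\Bigl(\bigvee_m r^{a_m}\Bigr)\vee r^{a_n}
  =\bigvee_m r^{a_m}.
\]
The result does not depend on $n$, so $\pi:\kappa_a^{2}\to\bigvee_m r^{a_m}$.
Take $a_n=n$ to obtain $k$, and $a_n=\min(n,2^{N+1})$ to obtain $k_N$.

For the second family, let the level count steps:
\[
  l\diamond\iota_n=\iota_n\vee(\iota_{n+1}\diamond r),\qquad
  l_N\diamond\iota_n=
  \begin{cases}
    l\diamond\iota_n & n\le N,\\
    \iota_n\diamond r^{*} & n>N.
  \end{cases}
\]
These coalgebras are reflexive, and $p\diamond l=r\diamond p$. Since
$p\diamond l_N\le r^{*}\diamond p$, we have
$p\diamond l_N^{m}\le r^{*}\diamond p$ for every $m$.

For the reverse inequality, fix $n$ and put $n'=\max(n,N+1)$. As $l_N$ is
reflexive and $l_N\diamond\iota_i\ge\iota_{i+1}$ for $i\le N$, we have
$l_N^{N+1}\diamond\iota_n\ge\iota_{n'}$. For $m\ge N+2$ this gives
\[
  p\diamond l_N^{m}\diamond\iota_n\ge p\diamond l_N\diamond\iota_{n'}=r^{*}.
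\]
Finally, $2^{N+1}\ge N+2$.
\end{proof}

\subsection{From one operator to all contexts}\label{sec:main}

We shall observe terms modulo the congruence generated by weak bisimilarity.
The first lemma constructs the quotient, and the second transfers
Lemma~\ref{lem:semi} to it. Given $m:Z\to Z$ and a functor $G$, call a morphism
$\varphi$ with domain $GZ$ \emph{$m$-invariant} if $\varphi\circ Gm=\varphi$.

\begin{lemma}\label{lem:quot}
Let $\Sigma$ be finitary and $m:Z\to Z$ idempotent. There is an algebra
morphism $e:(Z,g)\to(Q,b)$ with $e\circ m=e$ such that:
\begin{enumerate}
\item[(i)] if $\Omega\circ g^{\#}$ is $m$-invariant, then $\Omega$ factors
  through $e$;
\item[(ii)] if $m$ factors through $e$, then $m\circ g\circ\Sigma m=m\circ g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e$ be the coequalizer in $\C$ of the algebra morphisms
\[
  u=g^{\#}\circ\Ss[\id,\id],\qquad v=g^{\#}\circ\Ss[\id,m]
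  \qquad:\ \Ss(Z+Z)\to Z .
\]
They have the common section $\nu\circ\inl$, so $\Sigma e$ is a coequalizer of
$\Sigma u$ and $\Sigma v$. This yields $b$ with $b\circ\Sigma e=e\circ g$.
Composing $e\circ u=e\circ v$ with $\nu\circ\inr$ gives $e=e\circ m$.

In (i), invariance and $m\circ[\id,\id]=m\circ[\id,m]$ imply
$\Omega\circ u=\Omega\circ v$. Part (ii) follows from
$e\circ g\circ\Sigma m=b\circ\Sigma(e\circ m)=e\circ g$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\Sigma$ be finitary, $e:(Z,g)\to(Q,b)$ an algebra morphism and
$q:Q\to Q'$ any morphism. For $\bullet\in\{*,+\}$ put
$\varphi_d=T(q\circ e)\circ z^{\bullet}\circ g^{\#}\circ\sigma_d$. If $(k_N)$
converges to $k$ and $e\circ k_N^{!}=e\circ k^{!}$ for all $N$, then
\[
  \varphi_d\circ F^{d}k^{!}\le\bigvee_N\varphi_d\circ F^{d}k_N^{!}.
\]
\end{lemma}
\begin{proof}
Let $\kappa$ be $k$ or one of the $k_N$. The map
\[
  w=q\circ e\circ g^{\#}\circ\Ss\kappa^{!}
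   =q\circ b^{\#}\circ\Ss(e\circ\kappa^{!})
\]
does not depend on this choice. By Proposition~\ref{pr:tp} and
Lemma~\ref{lem:star}(ii), $g^{\#}\circ\Ss\kappa^{!}$ is a morphism
$(\Lambda\kappa)^{\bullet}\to z^{\bullet}$. Naturality of $\sigma_d$ then gives
\[
  \varphi_d\circ F^{d}\kappa^{!}=Tw\circ(\Lambda\kappa)^{\bullet}\circ\sigma_d,
\]
and Lemma~\ref{lem:semi} applies.
\end{proof}

\begin{theorem}[Main theorem]\label{th:main}
A GSOS law of a finitary syntax $\Sigma$ over $T$ is weakly compositional if
and only if it satisfies weak unitality and weak observability. Equivalently,
\[
  s\circ g\circ\Sigma s=s\circ g\iff s\circ g\circ\Sigma\delta=s\circ g .
\]
\end{theorem}
\begin{proof}
The two formulations agree by Lemma~\ref{lem:comp} and
Proposition~\ref{pr:delta}. The implication from left to right follows by
composing with $\Sigma\delta$, since $s\circ\delta=s$.

Assume~\eqref{eq:D}. Take $e$ from Lemma~\ref{lem:quot} for $m=s$, and put
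\[
  \Omega=Te\circ z^{*},\qquad
  \varphi_d=\Omega\circ g^{\#}\circ\sigma_d:F^{d}Z\to TQ .
\]
We prove by induction on $d$ that $\varphi_d$ is $s$-invariant. For $d=0$,
\eqref{eq:basic} gives $\Omega\circ s=T(e\circ s)\circ z^{*}=\Omega$. Now let
$\varphi_d$ be $s$-invariant, and write $\varphi=\varphi_{d+1}$ and
$G=F^{d+1}$.

\emph{Step 1: $\varphi$ is $\delta$-invariant.} Equation~\eqref{eq:D} and
$s\circ\delta=s$ together say that $s\circ\gamma\circ F\delta=s\circ\gamma$.
By~\eqref{eq:layers} and the induction hypothesis,
\[
  \varphi\circ G\delta
  =\varphi_d\circ F^{d}(\gamma\circ F\delta)
  =\varphi_d\circ F^{d}(s\circ\gamma\circ F\delta)
  =\varphi_d\circ F^{d}(s\circ\gamma)
  =\varphi .
\]

\emph{Step 2: $\varphi$ is $s$-invariant.} Apply Lemma~\ref{lem:approx} to
$r=1\vee z$. By~\eqref{eq:basic} we have $\delta^{n}=(r^{2^{n}})^{!}$ for
$n\ge1$, and $\delta^{n}\circ\kappa^{!}=(\kappa^{2^{n}})^{!}$ for reflexive
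$\kappa$. The four morphisms of that lemma therefore give
\begin{equation}\label{eq:four}
\begin{aligned}
  \delta\circ k^{!}&=s\circ\pi,&\qquad
  \delta\circ k_N^{!}&=\delta^{N+1}\circ\pi,\\
  \delta\circ l^{!}&=\delta\circ\pi,&
  \delta^{N+1}\circ l_N^{!}&=s\circ\pi .
\end{aligned}
\end{equation}
Composing with $s$ shows that $s\circ\kappa^{!}=s\circ\pi$, and hence
$e\circ\kappa^{!}=e\circ\pi$, for each $\kappa\in\{k,k_N,l,l_N\}$. So
Lemma~\ref{lem:transfer} applies to both sequences, with $q=\id$. Together with
Step~1 and~\eqref{eq:four} it yields
\begin{align*}
  \varphi\circ G(s\circ\pi)&=\varphi\circ Gk^{!}
    \le\bigvee_N\varphi\circ Gk_N^{!}=\varphi\circ G\pi,\\
  \varphi\circ G\pi&=\varphi\circ Gl^{!}
    \le\bigvee_N\varphi\circ Gl_N^{!}=\varphi\circ G(s\circ\pi).
\end{align*}
Composing with $G\,\inj_0$ gives $\varphi\circ Gs=\varphi$. This completes the
induction.

The $\sigma_d$ are natural and jointly epic, so $\Omega\circ g^{\#}$ is
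$s$-invariant. By Lemma~\ref{lem:quot}(i), $Te\circ z^{*}=c\circ e$ for some
$c:Q\to TQ$. Thus $e:z^{*}\to c$, and finality gives $s=c^{!}\circ e$.
Lemma~\ref{lem:quot}(ii) now yields $s\circ g\circ\Sigma s=s\circ g$.
\end{proof}

By Lemma~\ref{lem:comp}, the theorem reads as follows on sets.

\begin{corollary}
For a GSOS law over $T$ on $\Set$ whose operators have finite arity, the two
criteria hold if and only if weak bisimilarity is a congruence on the closed
terms of the language and of all its extensions by constants.
\end{corollary}

The restriction on arities cannot be dropped, even for monotone laws.

\begin{example}\label{ex:infinite}
Let $TX$ consist of the subsets of $\{\tau,a\}\times X$ of cardinality at most
$2^{\aleph_0}$, with the monad structure and order of labelled transition
systems. This functor is accessible, so it has a final coalgebra. Extend $0$
and prefixing by an operator $\Pi$ of arity $\omega$, with rules
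\[
  \frac{x_i\go\tau y_i\ \ (i\in I)}{\Pi(x_i)_i\go\tau\Pi(y_i)_i}\qquad
  \frac{x_i\go ay_i\ \ (i\in\N)}{\Pi(x_i)_i\go a0}.
\]
In the first rule $I\subseteq\N$ is arbitrary and $y_i=x_i$ for $i\notin I$.
Since $(2^{\aleph_0})^{\aleph_0}=2^{\aleph_0}$, these rules define a monotone
GSOS law over $T$.

Induction on terms gives $\Lambda(1\vee f)\le1\vee\Lambda f$, because an idling
argument can be left out of $I$. It also gives
$\Lambda(f^{2})\le(1\vee\Lambda f)^{2}$, because any set of arguments can take
a $\tau$-step simultaneously. So (M), (U) and (O) hold, and with them both
criteria.

However, $\Pi(a.0,a.0,\dots)$ performs $a$, whereas
$\Pi(a.0,\tau.a.0,\tau.\tau.a.0,\dots)$ never does: after finitely many steps,
some argument still begins with $\tau$. The corresponding arguments of these
two terms are weakly bisimilar.
\end{example}

For continuous laws there is still an exact criterion for arbitrary syntax, at
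the price of quantifying over all terms. Together with
Proposition~\ref{pr:old}, it covers the cases of the main theorem
of~\cite{TWNDP} that lie outside Definition~\ref{def:fin}. The proof is in
Appendix~\ref{app:cont}.

\begin{proposition}\label{pr:cont}
For arbitrary $\Sigma$, a law satisfying \textup{(C)} is weakly compositional
if and only if $(\Lambda((1\vee f)^{2}))^{\dagger}=(\Lambda f)^{\dagger}$ for
every coalgebra $f$.
\end{proposition}

\subsection{Lax models and the three criteria}\label{sec:lax}

The key proposition of~\cite{TWNDP} derives
$(\Lambda(f^{*}))^{*}=(\Lambda f)^{*}$ from (C), (U) and (O), and its converse
is left open there. The converse fails for (C). With (M) in its place, we
obtain an equivalence. Following~\cite{BPPR,TWNDP}, call $(X,a,h)$ a \emph{lax
model} if $Ta^{\#}\circ\Lambda h\le h\circ a^{\#}$.

\begin{theorem}\label{th:converse}
For finitary $\Sigma$, the following are equivalent.
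\begin{enumerate}
\item[(i)] The law satisfies \textup{(M)}, \textup{(U)} and \textup{(O)}.
\item[(ii)] $(\Lambda(f^{*}))^{*}=(\Lambda f)^{*}$ for every coalgebra $f$.
\item[(iii)] $k\le f^{*}$ implies $\Lambda k\le(\Lambda f)^{*}$.
\end{enumerate}
They imply the following condition, and are equivalent to it for monotone laws.
\begin{enumerate}
\item[(iv)] For every bialgebra $(X,a,h)$, the triple $(X,a,h^{*})$ is a lax
  model.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Take $k$ and $k_N$ from Lemma~\ref{lem:approx} for
$r=1\vee f$, and put $P=T\Ss\pi$. By Proposition~\ref{pr:old},
\begin{align*}
  P\circ(\Lambda k)^{*}&=P\circ(\Lambda(k^{2}))^{*}
     =(\Lambda(f^{*}))^{*}\circ\Ss\pi,\\
  P\circ(\Lambda k_N)^{*}&=P\circ(\Lambda(k_N^{2}))^{*}
     =(\Lambda(r^{2^{N+1}}))^{*}\circ\Ss\pi=(\Lambda f)^{*}\circ\Ss\pi .
\end{align*}
Apply Lemma~\ref{lem:semi} and compose with $\Ss\inj_0$. This gives
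$(\Lambda(f^{*}))^{*}\le(\Lambda f)^{*}$, and (M) gives the reverse inequality.

(ii)$\Rightarrow$(iii). Since $\Lambda k\le(\Lambda(k^{*}))^{*}$ and
$k^{*}\le f^{*}$, we may assume that $k$ is reflexive. On $X+X$ put
$\kappa=T\inr\circ[k,f^{*}]$, and let $\nabla$ be the codiagonal. From
$T\nabla\circ\kappa\le f^{*}\circ\nabla$ we get
$T\nabla\circ\kappa^{*}\le f^{*}\circ\nabla$. On the other hand,
\[
  T\nabla\circ\kappa^{2}=[f^{*}\diamond k,\,f^{*}\diamond f^{*}]
  =f^{*}\circ\nabla .
\]
Hence $\nabla:\kappa^{*}\to f^{*}$. Naturality of $\lambda$ and two uses of
(ii) now give
\[
  \Lambda k=T\Ss\nabla\circ\Lambda\kappa\circ\Ss\inl
  \le T\Ss\nabla\circ(\Lambda(\kappa^{*}))^{*}\circ\Ss\inl
  =(\Lambda(f^{*}))^{*}=(\Lambda f)^{*}.
\]

(iii)$\Rightarrow$(i). Each of (M), (U) and (O) is an instance of (iii).

(iii)$\Rightarrow$(iv). We have
$Ta^{\#}\circ\Lambda(h^{*})\le Ta^{\#}\circ(\Lambda h)^{*}=h^{*}\circ a^{\#}$.

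(iv)$\Rightarrow$(iii) for monotone laws. Apply (iv) to the bialgebra $\Ss X$
with $h=\Lambda f$, and compose with $\Ss\nu$. As $\nu:f^{*}\to h^{*}$ and
$a^{\#}\circ\Ss\nu=\id$, the result is $\Lambda(f^{*})\le(\Lambda f)^{*}$.
Monotonicity gives (iii).
\end{proof}

For finitary syntax, continuity can thus be replaced by monotonicity in both
the congruence theorem and the lax model theorem of~\cite{TWNDP}. The next
example, adapted from a rule in that paper, shows that (ii) does not imply (C).

\begin{example}
Take the labels $\N\cup\{\tau\}$ and the operators $0$, $\tau.{-}$ and $o$. Let
$o(x)\go\tau\tau.0$ unconditionally, and let $o(x)\go\tau0$ if $x$ has
transitions with infinitely many different labels. This law is monotone. It
violates (C) on the chain $f_n(x)=\{(0,x),\dots,(n,x)\}$. For every $f$ and
every term $t$, the weak transitions of $o(t)$ are silent and lead to $o(t)$,
$\tau.0$ and $0$. By induction on terms, $(\Lambda f)^{*}$ depends only on
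$f^{*}$, so (ii) holds.
\end{example}

\subsection{Rooted weak bisimilarity}\label{sec:rooted}

Nondeterministic choice does not respect weak bisimilarity, and Milner's remedy
is to treat the first step separately~\cite{Milner}. In our setting this leads
to the map
\[
  s_{+}=z^{-1}\circ Ts\circ z^{+}:Z\to Z .
\]
We define \emph{rooted weak bisimilarity} on a coalgebra $h$ as the kernel of
$s_{+}\circ h^{!}$. For labelled transition systems, nonempty weak transitions
must then be matched by nonempty ones, with weakly bisimilar targets. This is
observation congruence.

Two maps take over the role of $\delta$. For $m:Z\to Z$, let
$\overline m=z^{-1}\circ Tm\circ z$ apply $m$ after the first step, and let
$\varepsilon=z^{-1}\circ((1\vee z)\diamond z)$. Thus $\overline\delta$ speeds
up a behavior after its first step, while $\varepsilon$ allows the first step
to absorb the second.

\begin{theorem}\label{th:rooted}
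For every GSOS law of a finitary syntax $\Sigma$ over $T$, the following are
equivalent.
\begin{enumerate}
\item[(i)] For every bialgebra $(X,a,h)$, the map $s_{+}\circ h^{!}$ is an
  algebra morphism from $a$ to $s_{+}\circ g$.
\item[(ii)] $s_{+}\circ g\circ\Sigma\overline\delta=s_{+}\circ g
  =s_{+}\circ g\circ\Sigma\varepsilon$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:rooted}. On $\Set$, condition (i) says that
rooted weak bisimilarity is a congruence in every model. Choice satisfies (ii),
because $\overline\delta$ and $\varepsilon$ commute with $+$ and
$s_{+}\circ\overline\delta=s_{+}=s_{+}\circ\varepsilon$.

\section{Conclusion}

For finitary syntax, congruence of weak bisimilarity in all models reduces to a
condition on single operators and two steps of their arguments. The same holds
for rooted weak bisimilarity. The older inequalities, with (M) in place of
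continuity, characterize a stronger property: saturating the subterms leaves
the weak transitions of every context unchanged.

Our criteria are equalities of weak behaviors, and we make no claim that they
are decidable. Their necessity concerns all models. On the closed terms of one
language, congruence may hold merely because the offending arguments are not
definable.

\begin{thebibliography}{99}

\bibitem{Bloom} B.~Bloom. Structural operational semantics for weak
bisimulations. \emph{Theoret. Comput. Sci.} 146, 1995.

\bibitem{BPPR} F.~Bonchi, D.~Petri\c{s}an, D.~Pous and J.~Rot. Lax bialgebras
and up-to techniques for weak bisimulations. \emph{CONCUR}, 2015.

\bibitem{Brengos} T.~Brengos. Weak bisimulation for coalgebras over order
enriched monads. \emph{Log. Methods Comput. Sci.} 11(2), 2015.
arXiv:1310.3656.

\bibitem{BMP} T.~Brengos, M.~Miculan and M.~Peressotti. Behavioural
equivalences for coalgebras with unobservable moves. \emph{J. Log. Algebr.
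Methods Program.} 84(6), 2015. arXiv:1411.0090.

\bibitem{FvG} W.~Fokkink and R.~van Glabbeek. Divide and congruence II: From
decomposition of modal formulas to preservation of delay and weak bisimilarity.
\emph{Inform. and Comput.} 257, 2017. arXiv:1604.07530.

\bibitem{vG} R.~van Glabbeek. On cool congruence formats for weak
bisimulations. \emph{Theoret. Comput. Sci.} 412, 2011.

\bibitem{GMSTU} S.~Goncharov, S.~Milius, L.~Schr\"oder, S.~Tsampas and
H.~Urbat. Bialgebraic reasoning on stateful languages. arXiv:2503.10955, 2025.

\bibitem{Klin} B.~Klin. Bialgebras for structural operational semantics: An
introduction. \emph{Theoret. Comput. Sci.} 412, 2011.

\bibitem{Milner} R.~Milner. \emph{Communication and Concurrency}. Prentice
Hall, 1989.

\bibitem{SW} D.~Sangiorgi and D.~Walker. \emph{The $\pi$-Calculus: A Theory of
Mobile Processes}. Cambridge University Press, 2001.

\bibitem{TWNDP} S.~Tsampas, C.~Williams, A.~Nuyts, D.~Devriese and F.~Piessens.
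Abstract congruence criteria for weak bisimilarity. \emph{MFCS}, LIPIcs 202,
88:1--88:23, 2021. arXiv:2010.07899.

\bibitem{TP} D.~Turi and G.~Plotkin. Towards a mathematical operational
semantics. \emph{LICS}, 1997.

\bibitem{Urbat} H.~Urbat. Higher-order behavioural conformances via fibrations.
arXiv:2507.18509, 2025.

\bibitem{UTGMS} H.~Urbat, S.~Tsampas, S.~Goncharov, S.~Milius and
L.~Schr\"oder. Weak similarity in higher-order mathematical operational
semantics. \emph{LICS}, 2023. arXiv:2302.08200.

\end{thebibliography}

\appendix

\section{The single-layer inequality}\label{app:counter}

\begin{proof}[Proof of Proposition~\ref{pr:counter}]
Take the labels $\tau$ and $c$. Extend $0$ and prefixing by four unary
operators with the following rules:
\begin{gather*}
  \frac{x\go cy}{\oW(x)\go\tau y}\qquad
  \oW(x)\go\tau\oW(\oP(x))\\[1ex]
  \frac{x\go\tau y}{\oP(x)\go c\oW(\oQ(y))}\qquad
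  \oP(x)\go c\oW(\oQ(x))\qquad
  \oP(x)\go\tau\tau.\oR(x)\\[1ex]
  \frac{x\go cy}{\oQ(x)\go cy}\qquad
  \oQ(x)\go\tau\tau.x\qquad
  \frac{x\go\tau y}{\oR(x)\go\tau\oR(y)}\qquad
  \oR(x)\go c\oW(\oQ(x)).
\end{gather*}
The rules are positive and derivations are finite, so (C) holds. Only two rules
have a $\tau$-premise. Applied to a $\tau$-loop, the one for $\oP$ produces an
existing transition, and the one for $\oR$ produces a $\tau$-loop. Induction on
terms gives $\Lambda(1\vee f)\le1\vee\Lambda f$, and hence (U).

For (O$_1$) we check the four rules that have a premise. If
$x\go cx'\go\tau y$, then
\[
  \oW(x)\go\tau x'\go\tau y,\qquad \oQ(x)\go cx'\go\tau y .
\]
If $x\go\tau x'\go cy$, then
\[
  \oW(x)\go\tau\oW(\oP(x))\go\tau\oW(\oQ(x'))\go\tau y,\qquad
  \oQ(x)\go\tau\tau.x\go\tau x\go\tau x'\go cy .
\]
If $x\go\tau x'\go\tau y$, then
\[
  \oP(x)\go\tau\tau.\oR(x)\go\tau\oR(x)\go\tau\oR(x')\go\tau\oR(y)
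  \go c\oW(\oQ(y)),
\]
which covers both $\oP$ and $\oR$. So (O$_1$) holds.

Let $D$ be the set of closed terms of the form $\tau.u$. Let $A$ be the least
set that contains $\tau.d$ and $\oQ(d)$ for all $d\in D$ and is closed under
$\oP$ and $\oQ$. Inspection of the rules shows that every $\tau$-successor of a
term in $A$ lies in $D$.

We claim that every $c$-successor of a term in $A$ lies in
$\oW(A)=\{\oW(p)\mid p\in A\}$, and argue by induction on $A$. The terms
$\tau.d$ and $\oQ(d)$ have no $c$-successors. For $p\in A$, those of $\oQ(p)$
are those of $p$. Those of $\oP(p)$ have the form $\oW(\oQ(p'))$ with $p'=p$ or
$p'\in D$, and in either case $\oQ(p')\in A$.

Consequently all transitions from $\oW(A)$ are silent and stay in $\oW(A)$. In
particular $\oW(\tau.\tau.c.c.0)$ never performs $c$. But
$\oW(c.c.0)\go\tau c.0\go c0$, although $\tau.\tau.c.c.0\approx c.c.0$.
\end{proof}

\section{Remaining proofs}

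\subsection{Continuous laws}\label{app:cont}

\begin{proof}[Proof of Proposition~\ref{pr:cont}]
If the law is weakly compositional, then
$(\Lambda f)^{\dagger}=(s\circ g)^{\#}\circ\Ss f^{\dagger}$. The stated
equation follows because $f$ and $(1\vee f)^{2}$ have the same saturation.

Conversely, put $r=1\vee z$ and $w=(\Lambda z)^{\dagger}=s\circ g^{\#}$.
Iterating the hypothesis gives $Tw\circ(\Lambda(r^{2^{n}}))^{*}=z\circ w$ for
all $n\ge1$. By (C) and Lemma~\ref{lem:star}(iii), taking the supremum yields
$Tw\circ(\Lambda(z^{*}))^{*}=z\circ w$. Hence
\[
  s\circ g^{\#}=(\Lambda(z^{*}))^{\dagger}=s\circ g^{\#}\circ\Ss s .
\]
Compose with $\theta$ and apply Lemma~\ref{lem:comp}.
\end{proof}

\subsection{The rooted criteria}\label{app:rooted}

\begin{proof}[Proof of Theorem~\ref{th:rooted}]
Put $r=1\vee z$ and $w=Ts\circ z^{*}=z\circ s$. Then
$z\circ s_{+}=w\diamond z$ and $w\diamond r=w=r\circ s$. Therefore
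\[
  z\circ s_{+}\circ\overline m=(w\circ m)\diamond z,\qquad
  z\circ s_{+}\circ\varepsilon=w\diamond r\diamond z,\qquad
  z\circ\varepsilon\circ\overline s=(r\circ s)\diamond z,
\]
from which we obtain
\begin{equation}\label{eq:root}
  s_{+}\circ\overline m=s_{+}\ \text{ if } s\circ m=s,\qquad
  s_{+}\circ\varepsilon=s_{+},\qquad
  s_{+}=\varepsilon\circ\overline s .
\end{equation}
In particular $s_{+}$ is idempotent. Moreover, Lemma~\ref{lem:star} gives
$s_{+}\circ\kappa^{!}=\kappa^{\dagger}$ for reflexive $\kappa$.

The argument of Lemma~\ref{lem:comp} shows that (i) is equivalent to
$s_{+}\circ g\circ\Sigma s_{+}=s_{+}\circ g$. By~\eqref{eq:root}, this implies
(ii).

Assume (ii). Take $e$ from Lemma~\ref{lem:quot} for $m=s_{+}$, and let
$q:Q\to Q'$ be the coequalizer of $e$ and $e\circ s$. Put
\[
  \Omega=T(q\circ e)\circ z^{+},\qquad
  \varphi_d=\Omega\circ g^{\#}\circ\sigma_d .
\]
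We prove by induction that $\varphi_d$ is $s_{+}$-invariant. For $d=0$ this
follows from $\Omega=T(q\circ e)\circ z\circ s_{+}$. Let $\varphi_d$ be
$s_{+}$-invariant, and write $\varphi=\varphi_{d+1}$ and $G=F^{d+1}$. For
$m\in\{\overline\delta,\varepsilon\}$, condition (ii) and~\eqref{eq:root} give
$s_{+}\circ\gamma\circ Fm=s_{+}\circ\gamma$, and so
\[
  \varphi\circ Gm=\varphi_d\circ F^{d}(s_{+}\circ\gamma\circ Fm)
  =\varphi_d\circ F^{d}(s_{+}\circ\gamma)=\varphi .
\]

Take the coalgebras $\kappa\in\{k,k_N,l,l_N\}$ of Lemma~\ref{lem:approx} for
$r$. They satisfy~\eqref{eq:four} and $s\circ\kappa^{!}=s\circ\pi$. Add a new
first level by defining, on $Z+Y\cong\coprod_{n}Z$,
\[
  \widetilde\kappa=T\inr\circ[\,T\inj_0\circ z,\ \kappa\,].
\]
Then $(\widetilde k_N)$ converges to $\widetilde k$, and $(\widetilde l_N)$
converges to $\widetilde l$. Furthermore,
\[
  \widetilde\kappa^{\,!}
    =\bigl[\,\overline{\kappa^{!}\circ\inj_0},\ \kappa^{!}\,\bigr],
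  \qquad
  s_{+}\circ\widetilde\kappa^{\,!}=[\,s_{+},\ s\circ\pi\,].
\]
Thus $e\circ\widetilde\kappa^{\,!}$ does not depend on $\kappa$, and
Lemma~\ref{lem:transfer} applies to both sequences. Compose its conclusion with
$G\,\inl$. The map $m\mapsto\overline m$ preserves composition and $\varphi$ is
$\overline\delta$-invariant, so~\eqref{eq:four} gives
\begin{align*}
  \varphi\circ G\overline s
   &=\varphi\circ G\,\overline{k^{!}\circ\inj_0}
    \le\bigvee_N\varphi\circ G\,\overline{k_N^{!}\circ\inj_0}=\varphi,\\
  \varphi
   &=\varphi\circ G\,\overline{l^{!}\circ\inj_0}
    \le\bigvee_N\varphi\circ G\,\overline{l_N^{!}\circ\inj_0}
    =\varphi\circ G\overline s .
\end{align*}
Hence $\varphi$ is invariant under both $\overline s$ and $\varepsilon$, and
therefore under $s_{+}=\varepsilon\circ\overline s$. This completes the
induction.

Since the $\sigma_d$ are jointly epic, Lemma~\ref{lem:quot}(i) gives
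$\Omega=\Omega'\circ e$ for some $\Omega'$. By Lemma~\ref{lem:star}(i),
\[
  T(q\circ e)\circ z^{*}=\bigl((\eta\circ q)\vee\Omega'\bigr)\circ e .
\]
The left-hand side is $s$-invariant by~\eqref{eq:basic} and the choice of $q$.
So $(\eta\circ q)\vee\Omega'$ coequalizes $e$ and $e\circ s$, and it equals
$c\circ q$ for some $c:Q'\to TQ'$. Then $q\circ e:z^{*}\to c$, and finality
gives $s=c^{!}\circ q\circ e$. It follows that
\[
  s_{+}=z^{-1}\circ Ts\circ z^{+}=z^{-1}\circ Tc^{!}\circ\Omega'\circ e .
\]
Lemma~\ref{lem:quot}(ii) now gives
$s_{+}\circ g\circ\Sigma s_{+}=s_{+}\circ g$, which is (i).
\end{proof}

\end{document}
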